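\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{On Gelfand-Dorfman-Novikov-Poisson algebras without unit: free algebras and a PBW theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Bokut, Chen and Zhang proved that a Gelfand-Dorfman-Novikov-Poisson (GDN-Poisson) algebra with a unit, over a field, embeds into a differential algebra with two commutative products. We obtain an embedding theorem with neither hypothesis. Every GDN-Poisson algebra over a commutative ring is the component of weight $-1$ of a graded commutative differential algebra with a marked element $\rho$, the products being $x\cdot y=\rho xy$ and $x\circ y=xDy$. We compute all components of negative weight of the universal envelope and find a linear basis of a free GDN-Poisson algebra without unit. We give a necessary and sufficient condition for a unit to be adjoinable, and show that no finite set of quasi-identities can replace it. We also prove that GDN-Poisson algebras do not have the Specht property over any field.

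\medskip
\noindent{\bf Key words:} Poincar\'e-Birkhoff-Witt theorem; GDN-Poisson algebra; differential algebra; Specht property.

\medskip
\noindent{\bf AMS} Mathematics Subject Classification (2020): 17A30, 17A50, 17D25, 12H05.

\section{Introduction}

Gelfand-Dorfman-Novikov algebras (GDN algebras, also called Novikov algebras) come from the work of I.M. Gelfand and I.Ya. Dorfman \cite{GD} on Hamiltonian operators and of A.A. Balinskii and S.P. Novikov \cite{BN} on hydrodynamic Poisson brackets. Their product satisfies
\begin{align}
(x\circ y)\circ z&=(x\circ z)\circ y,\label{i1}\\
x\circ(y\circ z)-(x\circ y)\circ z&=y\circ(x\circ z)-(y\circ x)\circ z.\label{i2}
\end{align}
The basic example, due to S.I. Gelfand, is a commutative differential algebra with $x\circ y=xDy$. A. Dzhumadil'daev and C. L\"ofwall \cite{DL} realized a free GDN algebra as the space of differential polynomials of weight $-1$. L.A. Bokut, Y. Chen and Z. Zhang \cite{BCZ1} then showed that every GDN algebra is a subalgebra of one of Gelfand's examples.

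A GDN-Poisson (Novikov-Poisson) algebra, in the sense of X. Xu \cite{Xu1,Xu2}, is a GDN algebra with a second product $\cdot$, which is commutative, associative and satisfies
\begin{align}
(x\cdot y)\circ z&=x\cdot(y\circ z),\label{i3}\\
x\circ(y\cdot z)-(x\circ y)\cdot z&=y\circ(x\cdot z)-(y\circ x)\cdot z.\label{i4}
\end{align}
It is called \emph{unital} if $\cdot$ has a unit $e$. A unital algebra is of \emph{vector type}: $x\circ y=x\cdot\delta y+\lambda\cdot x\cdot y$, where $\lambda=e\circ e$ and $\delta y=e\circ y-\lambda\cdot y$ is a derivation of $\cdot$ (see \cite{Xu2}).

Several embedding theorems are known for these algebras. A.S. Zakharov \cite{Z1} embedded a GDN-Poisson algebra into one of vector type, provided that some element is not a zero divisor for $\cdot$; he treated certain superalgebras in \cite{Z2}. Bokut, Chen and Zhang \cite{BCZ2} found a basis of a free unital GDN-Poisson algebra over a field. They also proved a Poincar\'e-Birkhoff-Witt (PBW) theorem: a unital GDN-Poisson algebra embeds into a \emph{special GDN-Poisson admissible algebra}, with $x\circ y=x\ast Dy$. Such an algebra has two commutative associative products $\cdot$ and $\ast$, a unit $e$ for $\cdot$, and a derivation $D$ of $\ast$, subject to
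\begin{equation}\label{adm}
(x\cdot y)\ast z=x\cdot(y\ast z),\qquad D(x\cdot y)=Dx\cdot y+x\cdot Dy-x\cdot y\cdot De.
\end{equation}
For arbitrary GDN-Poisson algebras the closest result we know is that of P.S. Kolesnikov and A.A. Nesterenko \cite{KN1} (see also \cite{KN2}). It holds in characteristic $0$, and its envelope is a commutative \emph{conformal} algebra with a derivation.

The restriction to unital algebras is a real one. For example, any GDN algebra is a GDN-Poisson algebra with $x\cdot y=0$, and a unit can be adjoined to it only if $\circ$ is skew-symmetric (Lemma \ref{Q}). So the theorem of \cite{BCZ2}, read literally, is false without a unit. We show that it holds for all GDN-Poisson algebras, over every commutative ring, once the unit of the envelope is moved from $\cdot$ to $\ast$. The envelope is then an ordinary commutative differential algebra with a marked element $\rho$, and
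\begin{equation}\label{ops}
x\cdot y=\rho xy,\qquad x\circ y=xDy.
\end{equation}
The theorem of \cite{BCZ2} is the case in which $\rho$ is invertible.

Products of the form $\rho xy$ are familiar from examples (see, for instance, \cite[Corollary 4.11]{LPX}), and our grading extends that of \cite{DL}. The proof differs from those in \cite{DL,BCZ1,BCZ2} in that it involves no rewriting of words. We build an envelope directly, in a way analogous to Tanaka's prolongation of graded Lie algebras \cite{T}, and deduce the basis afterwards.

In section 2 we construct a graded envelope of an arbitrary GDN-Poisson algebra. In section 3 we find a basis of a free GDN-Poisson algebra. In section 4 we prove the PBW theorem (Theorem \ref{pbw}), which also identifies the negative part of the universal envelope. In section 5 we characterize the algebras to which a unit can be adjoined, and weaken Zakharov's hypothesis to the vanishing of the annihilator. In section 6 we extend the results of \cite{BCZ2} on differential GDN-Poisson algebras and exhibit an infinite independent system of identities. The latter contrasts with the Specht property of GDN algebras in characteristic $0$, proved by V. Dotsenko, N. Ismailov and U. Umirbaev \cite{DIU}.

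\section{Graded envelopes}

All algebras are over a commutative associative ring $k$ with $1$. GDN-Poisson algebras are not assumed to be unital.

\begin{definition}
A \emph{pointed differential algebra} $(B,D,\rho)$ is a commutative associative algebra $B$ with unit $1$, together with a derivation $D$ and an element $\rho\in B$. Its product is written as juxtaposition, and homomorphisms preserve $1$, $D$ and $\rho$. It is \emph{graded} if $B=\bigoplus_{m\in\mathbb Z}B_m$ is a graded algebra, $DB_m\subseteq B_{m+1}$ and $\rho\in B_1$. Elements of $B_m$ are said to have \emph{weight} $m$.
\end{definition}

\begin{lemma}\label{basic}
A pointed differential algebra $B$ is a GDN-Poisson algebra under the operations \eqref{ops}. If $B$ is graded, then $B_{-1}$ is a GDN-Poisson subalgebra. If $\rho$ is invertible, then $B$ is a special GDN-Poisson admissible algebra with $x\ast y=xy$ and $e=\rho^{-1}$.
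\end{lemma}

\begin{proof}
In \eqref{i1}, \eqref{i2}, \eqref{i3} and \eqref{i4} both sides equal, respectively, $x(Dy)(Dz)$, $xyD^2z$, $\rho xyDz$ and $xyD(\rho z)$. The second claim is a count of weights. The first identity in \eqref{adm} is clear. For the second, note that $D(x\cdot y)-Dx\cdot y-x\cdot Dy=(D\rho)xy=-\rho^2xyD(\rho^{-1})$.
\end{proof}

For the rest of this section fix a GDN-Poisson algebra $\A$. For $a\in\A$ define operators on $\A$ by
$$
R_a(x)=x\circ a,\qquad M_a(x)=x\cdot a,\qquad L_a(x)=a\circ x.
$$
Let $\R=\R(\A)$ be the subalgebra of $\operatorname{End}_k\A$ generated by $1$ and all $R_a$ and $M_a$. It is commutative by \eqref{i1}, \eqref{i3} and the commutativity and associativity of $\cdot$. Put
$$
\nabla_a(r)=R_{ra}-rR_a\in\R\qquad(a\in\A,\ r\in\R).
$$
Call a $k$-linear map $\phi:\A\to\R$ \emph{symmetric} if $\phi(a)b=\phi(b)a$ for all $a,b\in\A$. The map $a\mapsto M_a$ is an example. A symmetric map is $\R$-linear, because
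$$
\phi(ra)b=\phi(b)ra=r\phi(b)a=r\phi(a)b .
$$

\begin{lemma}\label{nabla}
For $r,s\in\R$ the map $a\mapsto\nabla_a(r)$ is symmetric, and $\nabla_a(rs)=s\nabla_a(r)+r\nabla_a(s)$.
\end{lemma}

\begin{proof}
By definition,
$$
\nabla_a(r)b=b\circ(ra)-r(b\circ a)=[L_b,r]a .
$$
So the set $\R'$ of those $r$ for which $a\mapsto\nabla_a(r)$ is symmetric contains $1$, contains $R_c$ by \eqref{i2}, and contains $M_c$ by \eqref{i4}. It is a $k$-submodule of $\R$. For $r\in\R'$ the displayed formula gives $[L_b,r]=\nabla_b(r)$. Hence for $r,s\in\R'$ we have
$$
\nabla_a(rs)b=\big([L_b,r]s+r[L_b,s]\big)a=s\nabla_b(r)a+r\nabla_b(s)a=s\nabla_a(r)b+r\nabla_a(s)b .
$$
This expression is symmetric in $a$ and $b$. Thus $\R'$ is a subalgebra, so $\R'=\R$, and the product formula follows as well.
\end{proof}

Let $S=\bigoplus_{n\ge0}S^n$ be the symmetric algebra of the $\R$-module $\A$, so that $S^0=\R$ and $S^1=\A$. Its product is written as juxtaposition. For $j\geq1$ let $\M_j$ be the set of $S$-linear maps $f:\bigoplus_{n\ge j}S^n\to S$ such that $f(S^n)\subseteq S^{n-j}$ for all $n\geq j$. Every symmetric map $\phi$ defines an element of $\M_1$ by
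\begin{equation}\label{phi}
a_1a_2\cdots a_n\mapsto\phi(a_1)a_2\cdots a_n ,
\end{equation}
since the right side is $\R$-multilinear and symmetric in $a_1,\dots,a_n$.

\begin{lemma}\label{algebra}
There is a graded commutative associative algebra $B=\bigoplus_{m\in\mathbb Z}B_m$ with unit such that
\begin{enumerate}
\item[(i)] $\bigoplus_{m\le0}B_m=S$ as an algebra, with $B_{-n}=S^n$;
\item[(ii)] for every $j\ge1$ the map $B_j\to\M_j$, $p\mapsto(u\mapsto pu)$, is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_i\in\M_{j_i}$ for $1\le i\le l$, and let $n\ge j_1+\dots+j_l$. The module $S^n$ is spanned by products $u_1\cdots u_lv$ with $u_i\in S^{j_i}$ and $v\in S$. By $S$-linearity,
$$
f_1(f_2(\cdots f_l(u_1\cdots u_lv)\cdots))=f_1(u_1)\cdots f_l(u_l)\,v .
$$
So the composite of $f_1,\dots,f_l$ on $S^n$ does not depend on their order.

Let $P$ be the polynomial algebra over $S$ in variables $t_f$, one for each $j\geq 1$ and each $f\in\M_j$. Grade $P$ by giving $S^n$ weight $-n$ and $t_f$ weight $j$. By the previous paragraph the formula
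$$
\varepsilon(t_{f_1}\cdots t_{f_l}u)=f_1(\cdots f_l(u)\cdots)\qquad(u\in S^n,\ n\ge j_1+\dots+j_l)
$$
defines an $S$-linear map $\varepsilon:\bigoplus_{m\le0}P_m\to S$. It preserves weights and is the identity on $S$. Moreover $\varepsilon(t_fp)=f(\varepsilon(p))$ whenever $f\in\M_j$ and $p\in P_{-n}$ with $n\ge j$. Put
$$
J_m=\{p\in P_m\mid \varepsilon(pu)=0\text{ for all }u\in S^n\text{ with }n\ge\max(m,0)\}.
$$
Then $J=\bigoplus_m J_m$ is closed under multiplication by $S$. It is also closed under multiplication by $t_f$ for $f\in\M_j$. Indeed, if $p\in J_m$ and $u\in S^n$ with $n\ge\max(m+j,0)$, then $\varepsilon(t_fpu)=f(\varepsilon(pu))=0$. So $J$ is an ideal. Put $B=P/J$.

For $m\le0$ we have $J_m=P_m\cap\ker\varepsilon$, by $S$-linearity. This gives (i), and shows that the class of $p\in P_m$ in $B$ is $\varepsilon(p)$. The map in (ii) therefore sends the class of $p\in P_j$ to $u\mapsto\varepsilon(pu)$. It is injective by the definition of $J_j$, and it sends the class of $t_f$ to $f$.
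\end{proof}

Since $S^n=S^jS^{n-j}$ for $n\geq j$, part (ii) implies that
\begin{equation}\label{test}
\text{if }j\ge1,\ p\in B_j\text{ and }pS^j=0,\text{ then }p=0 .
\end{equation}

\begin{lemma}\label{derivation}
The algebra $B$ has a derivation $D$ such that $DB_m\subseteq B_{m+1}$ for all $m$ and $Da=R_a$ for all $a\in\A$.
\end{lemma}

\begin{proof}
\emph{Step 1: definition on $S$.} For $r\in\R$ let $Dr\in B_1$ be the element corresponding, by \eqref{phi} and Lemma \ref{algebra}(ii), to the symmetric map $a\mapsto\nabla_a(r)$. Thus $(Dr)a=\nabla_a(r)$. For $n\ge1$ put
$$
d(a_1,\dots,a_n)=\sum_{i=1}^nR_{a_i}\,a_1\cdots\widehat{a_i}\cdots a_n\in S^{n-1}.
$$
This map is $k$-multilinear and symmetric. As $R_{ra}=rR_a+(Dr)a$, we have
\begin{equation}\label{bal}
d(a_1,\dots,ra_l,\dots,a_n)=r\,d(a_1,\dots,a_n)+(Dr)a_1\cdots a_n .
\end{equation}
The right side does not depend on $l$. Hence $d$ induces a $k$-linear map $D:S^n\to S^{n-1}$, and $Da=R_a$.

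We claim that $D(uv)=(Du)v+uDv$ for all homogeneous $u,v\in S$. If neither lies in $S^0$, this is clear from the formula for $d$. If exactly one does, it is \eqref{bal}. If both do, it follows from Lemma \ref{nabla} and \eqref{test}.

\emph{Step 2: definition in positive weights.} Let $p\in B_j$ with $j\ge1$. For $u\in S^n$ with $n\ge j+1$ put
$$
f(u)=D(pu)-pDu\in S^{n-j-1}.
$$
For $v\in S$, Step 1 gives
$$
f(uv)=D(pu)v+puDv-p(Du)v-puDv=f(u)v .
$$
So $f\in\M_{j+1}$. Let $Dp\in B_{j+1}$ be the corresponding element. Now $D$ is a $k$-linear map on $B$, and Steps 1 and 2 give, for every $i\in\mathbb Z$,
\begin{equation}\label{part}
D(pu)=(Dp)u+pDu\qquad(p\in B_i,\ u\in S^n,\ n\ge\max(i+1,0)).
\end{equation}

\emph{Step 3: the Leibniz rule.} Let $p\in B_i$ and $q\in B_j$ with $i\ge j$. By Step 1 we may assume $i\ge1$. Put $n=i+j+1$. If $n\le0$, then $q\in S^{-j}$ with $-j\ge i+1$, and \eqref{part} applies. If $n\ge1$, take $u\in S^n$, so that $qu\in S^{i+1}$. Applying \eqref{part} to the pairs $(pq,u)$, $(p,qu)$ and $(q,u)$ in turn, we get
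\begin{align*}
D(pq)u&=D(pqu)-pqDu=(Dp)qu+pD(qu)-pqDu\\
&=\big((Dp)q+pDq\big)u .
\end{align*}
By \eqref{test}, $D(pq)=(Dp)q+pDq$.
\end{proof}

Let $\rho\in B_1$ correspond to the symmetric map $a\mapsto M_a$, so that $\rho a=M_a$. We write $B(\A)$ for $(B,D,\rho)$.

\begin{theorem}\label{envelope}
For every GDN-Poisson algebra $\A$, the graded pointed differential algebra $B(\A)$ has the following properties.
\begin{enumerate}
\item[(i)] $B(\A)_{-1}=\A$ as a GDN-Poisson algebra, and $B(\A)_{-n}=\Sym^n_\R\A$ for $n\ge0$.
\item[(ii)] If $p\in B(\A)_m$, $m\ge0$, and $pa_0\cdots a_m=0$ for all $a_0,\dots,a_m\in\A$, then $p=0$.
\item[(iii)] If $\A$ has a unit $e$, then $\rho e=1$.
\item[(iv)] If $k$ is a field and $\dim\A<\infty$, then every $B(\A)_m$ is finite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
For $a,b\in\A$ we have $aDb=R_b(a)=a\circ b$ and $\rho ab=M_b(a)=a\cdot b$, which gives (i). Part (ii) follows from \eqref{test}, because $\R$ acts faithfully on $\A$. For (iii), $\rho e=M_e=1$. For (iv), $\R$ and all $S^n$ are finite dimensional, and by \eqref{test} the space $B_j$ embeds into $\operatorname{Hom}_k(S^j,\R)$ for $j\geq1$.
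\end{proof}

\section{Free GDN-Poisson algebras}

We first express certain differential monomials through $\cdot$ and $\circ$. For a GDN-Poisson polynomial $F$ that is multilinear in $z_1,\dots,z_n$, put
$$
F^+(z_0,\dots,z_n)=z_0\circ F(z_1,\dots,z_n)-\sum_{i=1}^nF(z_1,\dots,z_0\circ z_i,\dots,z_n).
$$
Suppose that in some pointed differential algebra $F(z_1,\dots,z_n)=cz_1\cdots z_n$ for a fixed $c$ and all $z_i$. Then $F^+=(Dc)z_0\cdots z_n$ by the Leibniz rule. Define
$$
E_1(y;z_1)=z_1\circ y,\quad E_{r+1}=E_r^+,\qquad T_0(z_1,z_2)=z_1\cdot z_2,\quad T_{r+1}=T_r^+,
$$
where $y$ is treated as a parameter. In every pointed differential algebra we then have
\begin{equation}\label{ET}
\begin{aligned}
E_r(y;z_1,\dots,z_r)&=(D^ry)z_1\cdots z_r&&(r\geq1),\\
T_r(z_1,\dots,z_{r+2})&=(D^r\rho)z_1\cdots z_{r+2}&&(r\geq 0).
\end{aligned}
\end{equation}

\begin{lemma}\label{span}
Let $B$ be a graded pointed differential algebra, generated as a pointed differential algebra by a GDN-Poisson subalgebra $V\subseteq B_{-1}$. For $n\ge1$ the module $B_{-n}$ is spanned by the products $v_1\cdots v_n$ with $v_i\in V$. In particular $B_{-1}=V$.
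\end{lemma}

\begin{proof}
The module $B_{-n}$ is spanned by products $c_1\cdots c_sv_1\cdots v_l$ of weight $-n$, where $v_i\in V$ and each $c_i$ is either $D^rv$ with $v\in V$, $r\ge1$, or $D^r\rho$ with $r\ge0$. The weight $m_i$ of $c_i$ is nonnegative, and $l=n+m_1+\dots+m_s$. If $s\geq1$, then $l\ge m_s+1$, and $c_sv_1\cdots v_{m_s+1}\in V$ by \eqref{ET}. Induction on $s$ finishes the proof.
\end{proof}

Let $GDNP(X)$ be the free GDN-Poisson algebra, without unit, on a well-ordered set $X$. Let $k\{X,\rho\}$ be the polynomial algebra in the variables $D^ix$ and $D^i\rho$, where $x\in X$ and $i\ge0$. It is the free pointed differential algebra on $X$. We grade it by giving $D^ix$ weight $i-1$ and $D^i\rho$ weight $i+1$.

\begin{theorem}\label{free}
The homomorphism $\varphi:GDNP(X)\to k\{X,\rho\}_{-1}$ that fixes $X$ is an isomorphism. Hence $GDNP(X)$ is a free $k$-module with a basis consisting of the monomials
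$$
(D^{i_1}x_1)\cdots(D^{i_n}x_n)(D^{j_1}\rho)\cdots(D^{j_s}\rho),\qquad \sum_{l=1}^ni_l+\sum_{l=1}^s(j_l+1)=n-1,
$$
where $n\ge1$, $s\ge0$, $x_l\in X$, $(i_1,x_1)\ge\dots\ge(i_n,x_n)$ lexicographically, and $j_1\ge\dots\ge j_s$.
\end{theorem}

\begin{proof}
Let $\psi:k\{X,\rho\}\to B(GDNP(X))$ be the homomorphism of pointed differential algebras that fixes $X$. By Theorem \ref{envelope}(i), $\psi\varphi$ is a GDN-Poisson endomorphism of $GDNP(X)$. It fixes $X$, so it is the identity, and $\varphi$ is injective. Lemma \ref{span}, applied to the image of $\varphi$, shows that $\varphi$ is surjective.
\end{proof}

The proof of Lemma \ref{span} writes each basis element explicitly as a composite of the polynomials $E_r$ and $T_r$.

\begin{corollary}
The multilinear part of $GDNP(x_1,\dots,x_n)$ has rank
$$
\sum_{m=0}^{n-1}p(m)\binom{2n-2-m}{n-1},
$$
where $p$ is the partition function. The first values are $1,3,11,41,155,590$.
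\end{corollary}

\begin{proof}
There are $p(m)$ monomials of weight $m$ in the variables $D^j\rho$. The equation $i_1+\dots+i_n=n-1-m$ has $\binom{2n-2-m}{n-1}$ solutions in nonnegative integers.
\end{proof}

\section{A Poincar\'e-Birkhoff-Witt theorem}

The \emph{universal envelope} $U(\A)$ of a GDN-Poisson algebra $\A$ is the pointed differential algebra generated by symbols $\bar a$, $a\in\A$, that depend $k$-linearly on $a$ and satisfy
$$
\rho\bar a\bar b=\overline{a\cdot b},\qquad \bar aD\bar b=\overline{a\circ b}.
$$
Every GDN-Poisson homomorphism from $\A$ to a pointed differential algebra extends uniquely to $U(\A)$. The relations are homogeneous when all $\bar a$ have weight $-1$, so $U(\A)$ is graded.

\begin{theorem}\label{pbw}
Every GDN-Poisson algebra $\A$ over a commutative ring embeds into its universal envelope, and its image is $U(\A)_{-1}$. More generally, for every $n\geq1$ multiplication induces an isomorphism
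$$
\Sym^n_{\R(\A)}\A\ \cong\ U(\A)_{-n}.
$$
\end{theorem}

\begin{proof}
On the image of $\A$, the operators $R_a$ and $M_a$ are the multiplications by $D\bar a$ and $\rho\bar a$. Hence for every $r\in\R$ there is $\tilde r\in U(\A)_0$ such that $\overline{rb}=\tilde r\bar b$ for all $b\in\A$. It follows that $a_1\cdots a_n\mapsto\bar a_1\cdots\bar a_n$ is a well-defined $k$-linear map $\mu:S^n\to U(\A)_{-n}$. It is surjective by Lemma \ref{span}. By Theorem \ref{envelope}(i) there is a homomorphism $\pi:U(\A)\to B(\A)$ with $\pi(\bar a)=a$. Since $\pi\mu$ is the identity of $S^n$, the map $\mu$ is injective.
\end{proof}

From now on we write $a$ for $\bar a$. Theorem \ref{envelope}(iii) and Lemma \ref{basic} give the embedding theorem of \cite{BCZ2}, now over any commutative ring.

\begin{corollary}
If $\A$ is unital, then $B(\A)$ is a special GDN-Poisson admissible algebra that contains $\A$ and has the same unit $e$.
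\end{corollary}

\begin{remark}
The module $U(\A)_{-n}$ depends on the products of $\A$, so the dependence on $\R$ in Theorem \ref{pbw} cannot be removed. Let $k$ be a field and $\dim\A=d\geq 1$. If both products are zero, then $\R=k$ and $\dim U(\A)_{-2}=d(d+1)/2$. If $\A$ is unital, then $R_a=M_{e\circ a}$, so $\R\cong(\A,\cdot)$ and $\dim U(\A)_{-2}=d$. We do not determine the components of $U(\A)$ of nonnegative weight.
\end{remark}

\begin{remark}
The theorem of \cite{KN1} also follows, with a current algebra as the envelope. Let $k$ be a field of characteristic $0$, and let $k[\partial]\otimes B(\A)$ be the conformal algebra with $u_{(\lambda)}v=uv$ for $u,v\in B(\A)$. The $k[\partial]$-linear map $\widetilde D=D-\partial\rho$ is a derivation of it, since
$$
(\widetilde Du)_{(\lambda)}v+u_{(\lambda)}\widetilde Dv=(Du)v+\lambda\rho uv+uDv-(\partial+\lambda)\rho uv=\widetilde D(uv).
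$$
For $a,b\in\A$ we get $(\widetilde Da)_{(\lambda)}b=b\circ a+\lambda\,a\cdot b$, which is the Novikov conformal product attached to $\A$.
\end{remark}

Defining superalgebras by the sign rule, we also obtain an embedding of every GDN-Poisson superalgebra.

\begin{corollary}
Every GDN-Poisson superalgebra embeds, by the formulas \eqref{ops}, into a supercommutative associative superalgebra with an even derivation $D$ and an even element $\rho$.
\end{corollary}

\begin{proof}
Let $\mathcal N$ and $\mathcal D$ be the operads of GDN-Poisson algebras and of pointed differential algebras. Thus $\mathcal D(n)$ is the part of $k\{x_1,\dots,x_n,\rho\}$ that is multilinear in the $x_i$. Substituting elements of weight $-1$ for the $x_i$ preserves weights. So $\mathcal D=\bigoplus_m\mathcal D_m$ as a right $\mathcal N$-module, and $\mathcal N\cong\mathcal D_{-1}$ by Theorem \ref{free}. The universal envelope of an $\mathcal N$-algebra $\A$ in supermodules is the relative composition product $\mathcal D\circ_{\mathcal N}\A$ (see \cite{F,DT}). It contains $\mathcal N\circ_{\mathcal N}\A=\A$ as a direct summand.
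\end{proof}

\section{Adjoining a unit}

We now ask for which $\A$ the conclusion of \cite{BCZ2} holds in its original form.

\begin{theorem}\label{unit}
For a GDN-Poisson algebra $\A$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\A$ embeds into a special GDN-Poisson admissible algebra;
\item[(ii)] $\A$ embeds into a unital GDN-Poisson algebra;
\item[(iii)] $\rho^na\ne0$ in $U(\A)$ for all $n\geq1$ and all nonzero $a\in\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
A special GDN-Poisson admissible algebra is a unital GDN-Poisson algebra under $\cdot$ and $x\circ y=x\ast Dy$. This is checked in \cite[Section 2]{BCZ2} by a computation valid over any $k$. So (i) implies (ii).

Let $\A\subseteq\mathcal C$ with $\mathcal C$ unital. The homomorphism $U(\A)\to B(\mathcal C)$ is injective on $\A$ and sends $\rho$ to an invertible element, by Theorem \ref{envelope}. So (ii) implies (iii).

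If (iii) holds, then $\A$ embeds into the localization $U(\A)[\rho^{-1}]$, to which $D$ extends. Now (i) follows from Lemma \ref{basic}.
\end{proof}

Call $\A$ \emph{unitizable} if these conditions hold. A unitizable algebra embeds into an algebra of vector type. So the first part of the next corollary strengthens the embedding theorem of \cite{Z1}.

\begin{corollary}
If no nonzero $a\in\A$ satisfies $a\cdot\A=0$, then $\A$ is unitizable. In particular $GDNP(X)$ embeds into the free unital GDN-Poisson algebra on $X$, and unital GDN-Poisson algebras satisfy no additional identities in $\cdot$ and $\circ$.
\end{corollary}

\begin{proof}
Suppose $\rho^na=0$. Then $a\cdot b_1\cdot\ldots\cdot b_n=\rho^nab_1\cdots b_n=0$ for all $b_i\in\A$. Applying the hypothesis $n$ times gives $a=0$. By Theorem \ref{free}, $GDNP(X)$ satisfies the hypothesis. Its embedding into a unital algebra factors through the free unital algebra on $X$.
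\end{proof}

\begin{lemma}\label{Q}
A unitizable algebra satisfies, for every $n$, the quasi-identity
\begin{equation}\label{quasi}
\sum_{i=1}^na_i\cdot b_i=0\ \Longrightarrow\ \sum_{i=1}^n(a_i\circ b_i+b_i\circ a_i)=0 .
\end{equation}
Conversely, suppose that $k$ is a field, that all products of three elements of $\A$ vanish (for any operations and any bracketing), and that \eqref{quasi} holds for every $n$. Then $\A$ is unitizable.
\end{lemma}

\begin{proof}
Put $w=\sum a_ib_i\in U(\A)_{-2}$ and suppose $\rho w=0$. Then $\rho^2Dw=\rho D(\rho w)-(D\rho)\rho w=0$. Since $Dw=\sum(a_i\circ b_i+b_i\circ a_i)$, the first claim follows from Theorem \ref{unit}.

For the converse write $\A=V\oplus W$ with $W=\A\cdot\A+\A\circ\A$. By \eqref{quasi} there is a linear map $\delta:W\to W$ such that $\delta(a\cdot b)=a\circ b+b\circ a$ for all $a,b\in\A$. Let $N=W\oplus\bigoplus_{i\ge0}V^{(i)}$, where the $V^{(i)}$ are copies of $V=V^{(0)}$, and put $\delta a^{(i)}=a^{(i+1)}$. Define a commutative product on $N$ by $WN=0$ and
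$$
a^{(0)}b^{(0)}=a\cdot b,\qquad a^{(0)}b^{(j)}=\delta^{j-1}(a\circ b),\qquad a^{(i)}b^{(j)}=0\qquad(a,b\in V;\ i,j\ge1).
$$
It is associative because all triple products vanish. The map $\delta$ preserves $W$ and satisfies the Leibniz rule on each of the three displayed products, so it is a derivation. Then $(k\oplus N,\delta,1)$ is a pointed differential algebra with $\rho=1$, and it contains $\A$ as a GDN-Poisson subalgebra.
\end{proof}

The next theorem shows that the criterion of Theorem \ref{unit} cannot be truncated, either in the number of elements involved or in the exponent of $\rho$.

\begin{theorem}
Let $k$ be a field and $n\ge1$.
\begin{enumerate}
\item[(i)] There is a finite dimensional GDN-Poisson algebra that is not unitizable, although all its $n$-generated subalgebras are. Hence the class of unitizable algebras is not defined by finitely many quasi-identities.
\item[(ii)] There is a finite dimensional GDN-Poisson algebra $\A$ that is not unitizable, although $\rho^na\neq0$ in $U(\A)$ for all nonzero $a\in\A$.
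\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $V$ have basis $a_1,b_1,\dots,a_n,b_n$, and put
$$
q=\sum_ia_ib_i\in\Sym^2_kV,\qquad W=(\Sym^2_kV/kq)\oplus kz,\qquad \A=V\oplus W.
$$
For $u,v\in V$ let $u\cdot v$ be the class of $uv$. Let $a_1\circ b_1=z$, and let all other $\circ$-products of basis vectors be zero. Let $W$ annihilate $\A$ on both sides for both products. All triple products vanish, so $\A$ is a GDN-Poisson algebra. It violates \eqref{quasi}, since $\sum a_i\cdot b_i=0$ and $\sum(a_i\circ b_i+b_i\circ a_i)=z$.

An $n$-generated subalgebra lies in $V'\oplus W$ for a proper subspace $V'$ of $V$. Let $\theta:\Sym^2_kV\to V\otimes V$ send $uv$ to $u\otimes v+v\otimes u$. The tensor $\theta(q)$ has rank $2n$, so $q\notin\Sym^2_kV'$. Therefore, if $u_i,v_i\in V'$ and $\sum u_i\cdot v_i=0$, then $\sum u_iv_i=0$ in $\Sym^2_kV$. Applying $\theta$ and then $\circ$ gives $\sum(u_i\circ v_i+v_i\circ u_i)=0$. So $V'\oplus W$ is unitizable by Lemma \ref{Q}. The last claim follows because finitely many quasi-identities involve boundedly many variables.

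(ii) Put $j=n+2$, and let indices $a,b$ run over $0,\dots,j$. Let $Q'$ be the quotient of $k[\rho,y,z,q_0,\dots,q_j]$ by the monomials
$$
q_aq_b,\quad q_az,\quad yz,\quad y^{j+1},\quad z^{j+1}.
$$
It is a free $k[\rho]$-module with basis $y^i$, $q_ay^i$ $(0\le i\le j)$ and $z^i$ $(1\le i\le j)$. The element $h=q_jy^j-\rho^{j-1}z^j$ is annihilated by $y$, $z$ and all $q_a$. So $Q=Q'/(h)$ is free over $k[\rho]$, with the same basis except for $q_jy^j$. Put
$$
C=Q[p_0,\dots,p_j]/(p_ap_b,\ p_jy^j)=Q\oplus\bigoplus_{a<j}Qp_a\oplus(Q/y^jQ)p_j .
$$
The ideal $y^jQ$ is spanned over $k[\rho]$ by $y^j$, the $q_ay^j$ with $a<j$, and $\rho^{j-1}z^j$. Hence the $\rho$-torsion of $C$ is $k[\rho]g\cong k[\rho]/(\rho^{j-1})$, where $g=p_jz^j$.

Give $y$ and $z$ weight $-1$, give $p_a$ and $q_a$ weight $a-1$, and give $\rho$ weight $1$. Put $Dp_a=p_{a+1}$ and $Dq_a=q_{a+1}$ for $a<j$, and let $D$ kill $p_j,q_j,y,z,\rho$. The relations are homogeneous and generate a $D$-stable ideal, so $C$ is a graded pointed differential algebra. The GDN-Poisson algebra $\A=C_{-1}$ is finite dimensional, and its $\rho$-torsion elements in $C$ form the line $kg$. Since $\rho^ng\neq0$, multiplication by $\rho^n$ is injective on $\A$ in $C$. The homomorphism $U(\A)\to C$ shows that the same is true in $U(\A)$.

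On the other hand, in $\A$ we have
$$
E_j(p_0;y,\dots,y)=0,\qquad E_j(q_0;y,\dots,y)=\underbrace{z\cdot\ldots\cdot z}_{j},\qquad E_j(p_0;z,\dots,z)=g .
$$
By \eqref{ET}, in $U(\A)$ these equalities read $(D^jp_0)y^j=0$, $(D^jq_0)y^j=\rho^{j-1}z^j$ and $(D^jp_0)z^j=g$. Therefore
$$
\rho^{j-1}g=(D^jp_0)(D^jq_0)y^j=0\quad\text{in }U(\A),
$$
and $\A$ is not unitizable.
\end{proof}

\section{Differential GDN-Poisson algebras and other varieties}

Following \cite{BCZ2}, call a GDN-Poisson algebra \emph{differential} if it satisfies
$$
x\circ(y\cdot z)=(x\circ y)\cdot z+(x\circ z)\cdot y .\eqno(\lozenge)
$$
Unital algebras of this kind were identified there with commutative differential algebras. The general case is as follows. Let $k[\rho]\{X\}$ be the quotient of $k\{X,\rho\}$ by the differential ideal generated by $D\rho$.

\begin{theorem}
A GDN-Poisson algebra satisfies $(\lozenge)$ if and only if it embeds into a pointed differential algebra with $D\rho=0$. The free differential GDN-Poisson algebra on $X$ is $k[\rho]\{X\}_{-1}$.
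\end{theorem}

\begin{proof}
In a pointed differential algebra the two sides of $(\lozenge)$ differ by $(D\rho)xyz$. So $D\rho=0$ implies $(\lozenge)$. Conversely, if $\A$ satisfies $(\lozenge)$, then $D\rho=0$ in $B(\A)$ by Theorem \ref{envelope}(ii). In particular, if $\A$ is the free differential GDN-Poisson algebra on $X$, there is a homomorphism $k[\rho]\{X\}\to B(\A)$ fixing $X$. The proof of Theorem \ref{free} now applies without change.
\end{proof}

Other differential equations for $\rho$ give other varieties. For $m\ge1$ put
$$
F_m=T_m\big(T_m(z_0,\dots,z_{m+1}),z_{m+2},\dots,z_{2m+2}\big).
$$
By \eqref{ET}, in every pointed differential algebra $F_m=(D^m\rho)^2z_0\cdots z_{2m+2}$. The proof below adapts the classical example of a differential ideal that is not finitely generated (cf. \cite{R}).

\begin{theorem}
Let $k$ be any field. For every set $I$ of positive integers there is a unital GDN-Poisson algebra that satisfies $F_m=0$ exactly when $m\in I$. Consequently there are at least $2^{\aleph_0}$ varieties of GDN-Poisson algebras, and the variety defined by all the identities $F_m=0$ is not finitely based.
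\end{theorem}

\begin{proof}
In the differential polynomial algebra $k\{t\}$, let $J_I$ be the differential ideal generated by all monomials of degree $3$ and by the $(D^it)^2$ with $i\in I$. Make $k\{t\}/J_I$ a pointed differential algebra with $\rho=1+t$. As $\rho$ is invertible, the corresponding GDN-Poisson algebra is unital. It satisfies $F_m=0$ if and only if $(D^mt)^2\in J_I$, and this holds for $m\in I$.

Let $m\notin I$. The ideal $J_I$ is homogeneous with respect to degree, and its quadratic part is spanned by the elements $D^l\big((D^it)^2\big)$ with $i\in I$ and $l\ge0$. Define a linear form on quadratic differential polynomials by
$$
\chi\big((D^at)(D^bt)\big)=\begin{cases}(-1)^a&\text{if }a+b=2m,\\0&\text{otherwise.}\end{cases}
$$
It is well defined, since $a+b=2m$ implies $a\equiv b\pmod 2$. It vanishes on all derivatives, because $(-1)^{a+1}+(-1)^a=0$. It also vanishes on $(D^it)^2$ for $i\ne m$, but not on $(D^mt)^2$. Hence $(D^mt)^2\notin J_I$.

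Thus no $F_m=0$ is a consequence of the others, and distinct sets of these identities define distinct varieties. A finite basis of the variety defined by all of them would follow from finitely many of them, which is impossible.
\end{proof}

\end{document}
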